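\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=27mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{tthm}{Theorem}
\renewcommand{\thetthm}{\Alph{tthm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{thm}
\def\Ext{\operatorname{\mathsf{Ext}}}
\def\Tor{\operatorname{\mathsf{Tor}}}
\def\Hom{\operatorname{\mathsf{Hom}}}
\def\RHom{\operatorname{\mathsf{RHom}}}
\def\End{\operatorname{\mathsf{End}}}
\def\lhom{\operatorname{\underline{\mathsf{Hom}}}}
\def\Ker{\operatorname{\mathsf{Ker}}}
\def\grade{\operatorname{\mathsf{grade}}}
\def\depth{\operatorname{\mathsf{depth}}}
\def\height{\operatorname{\mathsf{ht}}}
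\def\spec{\operatorname{\mathsf{Spec}}}
\def\mod{\operatorname{\mathsf{mod}}}
\def\add{\operatorname{\mathsf{add}}}
\def\proj{\operatorname{\mathsf{proj}}}
\def\thick{\operatorname{\mathsf{thick}}}
\def\pd{\operatorname{\mathsf{pd}}}
\def\fd{\operatorname{\mathsf{fd}}}
\def\id{\operatorname{\mathsf{id}}}
\def\findim{\operatorname{\mathsf{findim}}}
\def\gldim{\operatorname{\mathsf{gldim}}}
\def\trace{\operatorname{\mathsf{trace}}}
\def\tr{\operatorname{\mathsf{Tr}}}
\def\syz{\mathsf{\Omega}}
\def\op{\mathsf{op}}
\def\s{\mathsf{S}}
\def\T{\mathsf{T}}
\def\X{\mathcal{X}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\p{\mathfrak{p}}
\def\m{\mathfrak{m}}
\def\lten{\otimes^{\mathbf{L}}}

\begin{document}
\title[Extension closed syzygies in a single degree]{Extension closedness of syzygies in a single degree\\ and local Gorensteinness of noether algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

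\begin{abstract}
Over an arbitrary two-sided noetherian ring, we show that the direct summands of $n$th syzygies are closed under extensions exactly when they form the Tor-orthogonal class of the finitely generated modules of projective dimension at most $n$. We deduce that if $n$ exceeds the finitistic dimension of the opposite of a noether algebra, then its $n$th syzygies are closed under extensions if and only if it is Iwanaga--Gorenstein. This extends theorems of Goto--Takahashi and Dey--Takahashi to noncommutative rings. The bound is optimal in a strong sense: for each $n\ge2$, extension closedness of $n$th syzygies is algorithmically undecidable for finite dimensional algebras as soon as that finitistic dimension is allowed to equal $n$.
\end{abstract}
\maketitle

\section{Introduction}

Our starting point is the following result \cite[Theorems 3.2 and 4.4]{GT}.

\begin{thm}[Goto--Takahashi]\label{gt}
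Let $n$ be a positive integer.
\begin{enumerate}[\rm(a)]
\item
Let $\Lambda$ be a noether algebra with $\syz^n(\mod\Lambda)$ extension closed. If $U\in\mod\Lambda^\op$ satisfies $\grade\Ext^i(U,\Lambda)\ge i-1$ for $1\le i\le n$, then $\grade\Ext^n(U,\Lambda)\ge n$.
\item
For a commutative noetherian local ring $R$ with Serre's condition $(\s_n)$, the following are equivalent: {\rm(1)} $\syz^n(\mod R)$ is extension closed; {\rm(2)} $\syz^n(\mod R)=\s_n(R)$; {\rm(3)} $R_\p$ is Gorenstein whenever $\height\p<n$.
\end{enumerate}
\end{thm}

Here $\mod\Lambda$ is the category of finitely generated right $\Lambda$-modules, $\syz^n(\mod\Lambda)$ consists of the $n$th syzygies, and $\s_n(R)$ consists of the modules satisfying $(\s_n)$. We write $\add$ for the closure under finite direct sums and summands, and $\findim\Lambda^\op$ for the supremum of the finite projective dimensions of finitely generated left $\Lambda$-modules.

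Part (b) is a converse to a theorem of Evans and Griffith \cite[Theorem 3.8]{EG}, and it has been developed further for commutative rings. Matsui, Takahashi and Tsuchiya \cite[Theorem 2.3]{MTT} treat nonlocal rings, assuming that all $n$th syzygies are $n$-torsionfree. Dey and Takahashi \cite[Theorem 1.2]{DT} prove the following.

\begin{thm}[Dey--Takahashi]\label{dt}
A commutative noetherian local ring $R$ is Gorenstein if and only if $\syz^n(\mod R)$ is extension closed for some $n>\depth R$.
\end{thm}

For noncommutative rings, Auslander and Reiten \cite[Theorem 0.1]{AR} determine when the $n$ categories $\syz^1(\mod\Lambda),\dots,\syz^n(\mod\Lambda)$ are simultaneously extension closed. Recently Otake \cite[Section 4]{O} has proved a splitting theorem for extensions of $n$-torsionfree modules over rings of finite finitistic dimension, which recovers several results of \cite{DT}. However, extension closedness of $n$th syzygies for a single $n$ need not pass to smaller degrees, and nothing in this hypothesis says that the syzygies are $n$-torsionfree.

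We ask how far Theorems \ref{gt} and \ref{dt} hold without commutativity. The role of $\s_n(R)$ is played by
$$
\T_n(\Lambda)=\{M\in\mod\Lambda\mid\Tor_1^\Lambda(M,U)=0\text{ for all $U\in\mod\Lambda^\op$ with }\pd U\le n\},
$$
which equals $\s_n(R)$ when $\Lambda=R$ is commutative and satisfies $(\s_n)$. Our first theorem shows that part (a) of Theorem \ref{gt} and, up to summands, the equivalence (1) $\Leftrightarrow$ (2) of part (b) hold for all noetherian rings.

\begin{tthm}\label{A}
Let $\Lambda$ be a two-sided noetherian ring and $n\ge1$. Then $\add\syz^n(\mod\Lambda)$ is extension closed if and only if it equals $\T_n(\Lambda)$. In this case the conclusion of Theorem {\rm\ref{gt}(a)} holds for $\Lambda$.
\end{tthm}

The finitistic dimension of a commutative noetherian local ring is its depth. Thus the next theorem, which we derive from Theorem \ref{A}, contains Theorem \ref{dt}.

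\begin{tthm}\label{B}
Let $\Lambda$ be a two-sided noetherian ring and $n>\findim\Lambda^\op$. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item $\syz^n(\mod\Lambda)$ is extension closed.
\item $\add\syz^n(\mod\Lambda)$ is extension closed.
\item $\syz^n(\mod\Lambda)=\T_n(\Lambda)$.
\item The left module $\Lambda$ has an injective resolution of finite length whose terms have finite flat dimension.
\end{enumerate}
If $\Lambda$ is a noether algebra, they are also equivalent to:
\begin{enumerate}[\rm(1)]
\setcounter{enumi}{4}
\item $\Lambda$ is Iwanaga--Gorenstein.
\end{enumerate}
\end{tthm}

An example of Shaul \cite{Sh} shows that (5) cannot be included for all noetherian rings. By localization we obtain a generalization of Theorem \ref{gt}(b).

\begin{tthm}\label{C}
Let $\Lambda$ be a noether algebra over $R$ and $n\ge1$. If $\syz^n(\mod\Lambda)$ is extension closed, then $\Lambda_\p$ is Iwanaga--Gorenstein for every $\p\in\spec R$ with $\findim\Lambda_\p^\op<n$.

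If $\findim\Lambda_\p^\op<n$ whenever $\depth_{R_\p}\Lambda_\p<n$, then the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $\syz^n(\mod\Lambda)$ is extension closed.
\item $\syz^n(\mod\Lambda)=\T_n(\Lambda)$.
\item $\Lambda_\p$ is Iwanaga--Gorenstein whenever $\depth_{R_\p}\Lambda_\p<n$.
\end{enumerate}
\end{tthm}

For $\Lambda=R$ the hypothesis is automatic. In Theorem \ref{gt}(b), therefore, locality is unnecessary and $(\s_n)$ becomes part of the conclusion (Corollary \ref{comm}). This answers \cite[Question 3.5]{GT}. That special case can also be obtained by localizing and applying Theorem \ref{dt}; the new content of Theorem \ref{C} is noncommutative.

One would like a condition such as (4) or (5) of Theorem \ref{B} that characterizes extension closedness with no restriction on the finitistic dimension. Our last theorem rules out every condition that can be tested by a finite computation, already in the first case not covered by Theorem \ref{B}.

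\begin{tthm}\label{D}
Let $k$ be a prime field and $n\ge2$. No algorithm decides, for a given finite dimensional $k$-algebra $\Lambda$, whether $\syz^n(\mod\Lambda)$ is extension closed. This remains true if one considers only algebras with $\findim\Lambda^\op\le n$, or only algebras with $\gldim\Lambda\le n+1$. The same holds for $\add\syz^n(\mod\Lambda)$.
\end{tthm}

All three numerical bounds in this theorem are optimal; see Remark \ref{opt}.

Section 2 fixes notation and collects standard facts. In Section 3 we prove Theorem \ref{A}. Theorems \ref{B} and \ref{C} are proved in Section 4. Section 5 proves Theorem \ref{D} by encoding in a category of syzygies the question whether a finitely presented group has a nontrivial finite quotient.

\section{Preliminaries}

\begin{conv}
From now on $\Lambda$ is a two-sided noetherian ring, $R$ is a commutative noetherian ring, and $n$ is a positive integer. We identify $\Lambda^\op$-modules with left $\Lambda$-modules. Modules are finitely generated, except for those arising from injective resolutions and character duals or explicitly called arbitrary. Subcategories are full. We put $(-)^*=\Hom(-,\Lambda)$.
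\end{conv}

\begin{dfn}
(1) A module $M$ is an {\em $n$th syzygy} if there is an exact sequence $0\to M\to P_{n-1}\to\cdots\to P_0$ with each $P_i$ in the category $\proj\Lambda$ of projective modules. We put $\syz^0(\mod\Lambda)=\T_0(\Lambda)=\mod\Lambda$.\\
(2) The {\em transpose} $\tr M$ is the cokernel of the dual of a projective presentation of $M$. We call $M$ {\em $n$-torsionfree} if $\Ext^i(\tr M,\Lambda)=0$ for $1\le i\le n$, and {\em $\infty$-torsionfree} if this holds for all $i\ge1$.\\
(3) The {\em grade} of $M$ is $\grade M=\inf\{i\mid\Ext^i(M,\Lambda)\ne0\}$.\\
(4) For a subcategory $\X$, a {\em left $\X$-approximation} of $M$ is a map $M\to X$ with $X\in\X$ through which every map from $M$ to an object of $\X$ factors.\\
(5) A {\em noether algebra} over $R$ is a module-finite $R$-algebra. The ring $\Lambda$ is {\em Iwanaga--Gorenstein} if it has finite injective dimension over itself on both sides.
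\end{dfn}

An $n$-torsionfree module is an $n$th syzygy, and $M$ is $\infty$-torsionfree exactly when it is reflexive and $\Ext^{>0}(M^*,\Lambda)=0$; see \cite[Chapter 2]{AB}. The category $\T_n(\Lambda)$ is closed under extensions and summands, and it contains $\syz^n(\mod\Lambda)$ by dimension shifting.

\begin{rem}
If $R$ satisfies $(\s_n)$, then $\T_n(R)=\s_n(R)$. For $\subseteq$, take $U$ to be the quotient of $R$ by a regular sequence of length $\min\{n,\height\p\}$ in a given prime $\p$. For $\supseteq$, apply the acyclicity lemma, using $\pd U_\p\le\min\{n,\height\p\}$. We shall not need this equality in the proofs.
\end{rem}

Write $\lhom(W,Y)$ for $\Hom(W,Y)$ modulo the maps factoring through projective modules. There is an isomorphism
\stepcounter{thm}
\begin{equation}\label{stable}
\lhom(W,Y)\cong\Tor_1(Y,\tr W),
\end{equation}
functorial in $W$ and $Y$. Indeed, for a presentation $P_1\to P_0\to W\to0$, both sides are the homology of $Y\otimes W^*\to Y\otimes P_0^*\to Y\otimes P_1^*$. For $M\in\mod\Lambda$ and an arbitrary injective left module $I$, one has
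\begin{equation}\label{ce}
\Tor_i(M,I)\cong\Hom(\Ext^i(M,\Lambda),I)\qquad(i\ge0),
\end{equation}
and likewise with the sides exchanged \cite[Proposition VI.5.3]{CE}.

\begin{lem}\label{basic}
\begin{enumerate}[\rm(1)]
\item Every module has a left $\add\syz^n(\mod\Lambda)$-approximation.
\item If $\syz^n(\mod\Lambda)$ is extension closed, then so is $\add\syz^n(\mod\Lambda)$.
\item If $\Lambda$ is a noether algebra over $R$ and $\add\syz^n(\mod\Lambda)$ is extension closed, then so is $\add\syz^n(\mod\Lambda_\p)$ for each $\p\in\spec R$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The functor $\syz^n$ on the stable category has a left adjoint (\cite{AR}; see \cite[Lemma 3.1]{GT}). Combine a representative of the unit at $M$ with the left $\proj\Lambda$-approximation given by generators of $M^*$.

(2) After adding split exact sequences, an extension with end terms in $\add\syz^n(\mod\Lambda)$ has end terms in $\syz^n(\mod\Lambda)$.

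(3) Every $\Lambda_\p$-module is a localization. By Schanuel's lemma, each object of $\add\syz^n(\mod\Lambda_\p)$ is thus a summand of $X_\p$ for some $X\in\syz^n(\mod\Lambda)$. As in (2), it is enough to treat extensions of two such modules $X_\p$ and $X'_\p$. The class of such an extension is, up to a unit of $R_\p$, the localization of a class in $\Ext^1_\Lambda(X,X')$.
\end{proof}

\section{Extension closedness and Tor-orthogonality}

The proof of Theorem \ref{gt}(a) in \cite{GT} rests on minimal approximations and a form of Wakamatsu's lemma for noether algebras. Over a general noetherian ring minimal approximations need not exist. The usual proof of Wakamatsu's lemma still produces an endomorphism $h$, but one cannot conclude that $h$ is invertible. We use $1-h$ instead to construct a module of finite projective dimension.

\begin{thm}[\,=\,Theorem \ref{A}, first assertion]\label{tor}
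The subcategory $\add\syz^n(\mod\Lambda)$ is extension closed if and only if it equals $\T_n(\Lambda)$.
\end{thm}

\begin{proof}
The ``if'' part is clear. Suppose that $\X=\add\syz^n(\mod\Lambda)$ is extension closed, and let $Z\in\T_n(\Lambda)$. We show that $Z\in\X$.

Take a left $\X$-approximation $f:Z\to X_0$ and a surjection $P\to X_0$ with $P$ projective. They give an exact sequence
\begin{equation}\label{wzp}
0\to W\xrightarrow{(\delta,\iota)}Z\oplus P\to X_0\to0.
\end{equation}
We may assume that $\iota$ is a left $\proj\Lambda$-approximation. Indeed, let $\iota':W\to P'$ be one. The cokernel $X_0'$ of $(\delta,\iota,\iota'):W\to Z\oplus P\oplus P'$ fits into an exact sequence $0\to P'\to X_0'\to X_0\to0$, so it lies in $\X$. The map $Z\to X_0'$ is a left $\X$-approximation because $f$ factors through it. So we can replace $P$ and $X_0$ with $P\oplus P'$ and $X_0'$.

Let $a:W\to X'$ be a left $\X$-approximation, and let $X_1$ be the cokernel of the injection $(\delta,\iota,a):W\to Z\oplus P\oplus X'$. The exact sequence $0\to X'\to X_1\to X_0\to0$ shows that $X_1\in\X$. Hence the natural map $Z\to X_1$ equals $gf$ for some $g:X_0\to X_1$. Lift the composite $P\to X_0\xrightarrow{g}X_1$ to a map $(u,v,w):P\to Z\oplus P\oplus X'$. Then
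$$
Z\oplus P\to Z\oplus P\oplus X',\qquad(z,p)\mapsto(z+up,\,vp,\,wp)
$$
covers $g$. It therefore induces an endomorphism $h$ of $W$ such that
\begin{equation}\label{h}
\delta h=\delta+u\iota,\qquad ah=w\iota.
\end{equation}

Put $U=\tr W$, and let $\theta:U\to U$ represent $\tr h$. The second equality in \eqref{h} shows that $\lhom(h,X)=0$ for all $X\in\X$. By \eqref{stable} we get $\Tor_1(X,\theta)=0$ for these $X$, and so $\Tor_i(M,\theta)=0$ for all $i>n$ and all $M\in\mod\Lambda$. Choose a surjection $\pi:Q\to U$ with $Q$ projective, and form the exact sequence
$$
0\to K\to U\oplus Q\xrightarrow{(1-\theta,\ \pi)}U\to0
$$
in $\mod\Lambda^\op$. As $\Tor_i(M,1-\theta)$ is bijective for $i=n+1,n+2$, we have $\Tor_{n+1}(M,K)=0$ for all $M$. Thus $\pd K\le n$, and hence $\Tor_1(Z,K)=0$. It follows that $\Tor_1(Z,1-\theta)$ is injective, that is, $\lhom(1-h,Z)$ is injective.

By the first equality in \eqref{h}, this last map kills the class of $\delta$. So $\delta$ factors through a projective module, and therefore $\delta=c\iota$ for some $c:P\to Z$. The map $(1,-c):Z\oplus P\to Z$ vanishes on $W$, and by \eqref{wzp} it induces a left inverse of $f$. Thus $Z$ is a summand of $X_0$.
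\end{proof}

We turn to the grade inequality. Only extensions by $\Lambda$ itself are needed for it.

\begin{thm}[\,$\supseteq$\,Theorem \ref{A}, second assertion]\label{grade}
Suppose that $B\in\add\syz^n(\mod\Lambda)$ for every exact sequence $0\to\Lambda\to B\to L\to0$ with $L\in\syz^n(\mod\Lambda)$. If $U\in\mod\Lambda^\op$ satisfies $\grade\Ext^i(U,\Lambda)\ge i-1$ for $1\le i\le n$, then $\grade\Ext^n(U,\Lambda)\ge n$.
\end{thm}

\begin{proof}
Put $N_i=\Ext^i(U,\Lambda)$. Dimension shifting in the second variable gives
\begin{equation}\label{van}
\Ext^{i-2}(N_i,X)=0\qquad\text{for $0\le i\le n$ and $X\in\add\syz^n(\mod\Lambda)$},
\end{equation}
where negative Ext groups are zero. We have to show that every $\alpha\in\Ext^{n-1}(N_n,\Lambda)$ vanishes. We work in the derived category of right $\Lambda$-modules.

Take a projective resolution $F_\bullet$ of $U$, and let $E$ be the complex $F_0^*\to\cdots\to F_{n+1}^*$ in degrees $0,\dots,n+1$. Its cohomology modules are $N_0,\dots,N_n$ and a module $C$ in degree $n+1$. Put $T=\tau_{\le n}E$, so that there is a triangle $C[-n-2]\to T\to E\to C[-n-1]$. Let $\beta$ be the composite $T\to N_n[-n]\xrightarrow{\alpha}\Lambda[-1]$. Its restriction to $C[-n-2]$ is an element of $\Ext^{n+1}(C,\Lambda)\cong\Ext^1(\syz^nC,\Lambda)$. Let
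$$
0\to\Lambda\xrightarrow{j}B\to L\to0
$$
be the corresponding extension; then $j$ kills this element. Adding the same summand to $B$ and $L$, we may assume that $B\in\syz^n(\mod\Lambda)$ and $L\in\add\syz^n(\mod\Lambda)$. By the triangle, $j\beta$ extends to a morphism $\gamma:E\to B[-1]$.

Choose exact sequences $0\to B_i\to P_i\to B_{i+1}\to0$ for $1\le i\le n$, with $B_1=B$ and $P_i$ projective. For these $i$ we have $\Hom(E,P_i[-i])\cong\Tor_i(P_i,U)=0$. Hence $\gamma$ lifts successively to $B_2[-2],\dots,B_{n+1}[-n-1]$. But $T$ has no cohomology in degrees above $n$, so $\Hom(T,B_{n+1}[-n-1])=0$. Therefore $j\beta=0$.

Consequently $j\alpha:N_n[-n]\to B[-1]$ factors through $(\tau_{\le n-1}E)[1]$. This complex is an iterated extension of the $N_i[1-i]$ with $0\le i<n$, and $\Hom(N_i[1-i],B[-1])=\Ext^{i-2}(N_i,B)=0$ by \eqref{van}. Thus $j\alpha=0$, and $\alpha$ comes from $\Ext^{n-2}(N_n,L)$. This group is zero by \eqref{van}.
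\end{proof}

\section{Local Gorensteinness of noether algebras}

The following lemma will carry finiteness of the selfinjective dimension from one side to the other. Counting indecomposable projectives for this purpose is classical for Artin algebras; see \cite{AR94}. For noether algebras satisfying the Auslander condition, a symmetry theorem of this kind has been proved by Shen \cite{Shen}.

\begin{lem}\label{count}
Let $\Lambda$ be a noether algebra over a complete local ring $R$, with Jacobson radical $J$. Suppose that $\id_{\Lambda^\op}\Lambda<\infty$, and that for $i\ge n$ all composition factors of the left module $\Ext^i_\Lambda(\Lambda/J,\Lambda)$ have infinite grade. Then every simple left $\Lambda$-module has finite grade.
\end{lem}

\begin{proof}
Let $D$ be a dualizing complex of $R$. The functor $(-)^\dagger=\RHom_R(-,D)$ is a duality between $\mathsf{D^b}(\mod\Lambda)$ and $\mathsf{D^b}(\mod\Lambda^\op)$. For objects $Y$ and $Z$ of these two categories, adjunction gives
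\begin{equation}\label{dag}
\RHom_\Lambda(Y,Z^\dagger)\cong(Y\lten_\Lambda Z)^\dagger\cong\RHom_{\Lambda^\op}(Z,Y^\dagger).
\end{equation}
On complexes with cohomology modules of finite length, $(-)^\dagger$ is Matlis duality up to shift, so it detects boundedness and vanishing. Since $\Lambda$ is semiperfect, minimal projective resolutions exist.

Let $\omega\in\mathsf{D^b}(\mod\Lambda)$ be the dual of the left module $\Lambda$. For a simple left module $S$, \eqref{dag} yields $(\omega\lten_\Lambda S)^\dagger\cong\RHom_{\Lambda^\op}(S,\Lambda)$. Hence the minimal projective resolution of $\omega$ is bounded. Moreover, for a primitive idempotent $e$, the module $e\Lambda$ occurs in it if and only if $\Lambda e/Je$ has finite grade. Let $P$ be the direct sum of representatives of the modules $e\Lambda$ that occur. Then $\omega$ lies in the thick subcategory $\thick P$ generated by $P$.

For each such $e$ the hypothesis gives $\Ext^i_\Lambda(\Lambda/J,e\Lambda)=e\Ext^i_\Lambda(\Lambda/J,\Lambda)=0$ for $i\ge n$. By \eqref{dag} the complex $\Lambda/J\lten_\Lambda(e\Lambda)^\dagger$ is bounded, so $(e\Lambda)^\dagger$ is perfect. Dualizing, we get $e\Lambda\in\thick\omega$. Thus $\thick P=\thick\omega$.

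The category $\thick P$ is equivalent to $\mathsf{K^b}(\add P)$, so the rank of its Grothendieck group is the number of simple left modules of finite grade. The category $\thick\omega$ is dual to $\mathsf{K^b}(\proj\Lambda^\op)$, so the same rank is the number of all simple left modules.
\end{proof}

\begin{thm}[\,$\supseteq$\,Theorem \ref{B}]\label{main}
Let $n>\findim\Lambda^\op$. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item $\syz^n(\mod\Lambda)$ is extension closed.
\item $\add\syz^n(\mod\Lambda)$ is extension closed.
\item $\syz^n(\mod\Lambda)=\T_n(\Lambda)$.
\item The left module $\Lambda$ has an injective resolution of finite length whose terms have finite flat dimension.
\end{enumerate}
They imply that $\id_{\Lambda^\op}\Lambda<n$ and that every module in $\T_n(\Lambda)$ is $\infty$-torsionfree. If $\Lambda$ is a noether algebra, then they hold if and only if $\Lambda$ is Iwanaga--Gorenstein, and in that case $\id_\Lambda\Lambda<n$ as well.
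\end{thm}

\begin{proof}
The implication (3) $\Rightarrow$ (1) is clear, and (1) $\Rightarrow$ (2) is Lemma \ref{basic}(2).

(2) $\Rightarrow$ (4): Put $\X=\add\syz^n(\mod\Lambda)$. Theorem \ref{tor} and the inequality $n>\findim\Lambda^\op$ give
\begin{equation}\label{down}
\X=\T_n(\Lambda)=\T_{n-1}(\Lambda)\supseteq\syz^{n-1}(\mod\Lambda).
\end{equation}
Let $0\to\Lambda\to I^0\to I^1\to\cdots$ be the minimal injective resolution of the left module $\Lambda$, and put $K^i=\Ker(I^i\to I^{i+1})$. We proceed in three steps. The second follows the treatment of extensions of torsionfree modules in \cite[Section 1]{AR}.

\begin{claim}\label{c1}
Every $M\in\X$ is $\infty$-torsionfree.
\end{claim}

\begin{proof}[Proof of Claim]
By \eqref{down} there is an exact sequence $0\to M\oplus M'\to P\to L\to0$ with $P$ projective and $L\in\X$. Take left $\proj\Lambda$-approximations $M\to F$ and $M'\to F'$; they are injective. The pushout $Z$ of $F\oplus F'\leftarrow M\oplus M'\to P$ fits into an exact sequence $0\to F\oplus F'\to Z\to L\to0$, so $Z\in\X$. As $M\oplus M'\to P$ extends to $F\oplus F'$, we also have $Z\cong P\oplus F/M\oplus F'/M'$. Hence $F/M\in\X$.

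Iterating, we obtain an exact sequence $0\to M\to F^0\to F^1\to\cdots$ with $F^i$ projective whose dual is a projective resolution of $M^*$. Dualizing once more shows that $M$ is reflexive and $\Ext^{>0}(M^*,\Lambda)=0$.
\end{proof}

\begin{claim}\label{c2}
One has $\Hom(\Ext^j(M,\Lambda),I^i)=0$ for all $M\in\mod\Lambda$, $j\ge n$ and $i\ge0$.
\end{claim}

\begin{proof}[Proof of Claim]
Put $C=\syz^{j-1}M$, which lies in $\X$ by \eqref{down}, and $T=\Ext^j(M,\Lambda)=\Ext^1(C,\Lambda)$. Let $N$ be a submodule of $T$. Generators of $N$ define an extension $0\to\Lambda^r\to B\to C\to0$ such that
$$
0\to C^*\to B^*\to(\Lambda^r)^*\to N\to0
$$
is exact. Since $B,C\in\X$, Claim \ref{c1} shows that this resolution of $N$ computes $\Ext^\bullet(N,\Lambda)$, and that its dual is the original exact sequence. So $N$ has infinite grade.

Suppose that there is a nonzero map $g:T\to I^i$, with $i$ minimal. As $K^i$ is essential in $I^i$, the submodule $N=g^{-1}(K^i)$ satisfies $\Hom(N,K^i)\ne0$. If $i>0$, then $\Hom(N,I^{i-1})=0$, since every such map extends to $T$. In all cases $\Ext^i(N,\Lambda)\cong\Hom(N,K^i)\ne0$, a contradiction.
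\end{proof}

By Claim \ref{c2} and \eqref{ce}, we have $\fd I^i<n$ for all $i$. The next claim therefore completes the proof of (4).

\begin{claim}\label{c3}
One has $\id_{\Lambda^\op}\Lambda<n$.
\end{claim}

\begin{proof}[Proof of Claim]
The module $K^n$ has finite flat dimension, say $r$. Suppose that $r\ge n$. For each $M\in\mod\Lambda$, the module $\syz^{n-1}M$ is a summand of an $n$th syzygy of some $M'$ by \eqref{down}. Then $\Tor_r(M,K^n)$ is a summand of $\Tor_{r+1}(M',K^n)=0$. This contradicts the choice of $r$, so $\fd K^n<n$.

Put $(-)^+=\Hom_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$. Then $\Ext^n(K^n,\Lambda^{++})\cong\Tor_n(\Lambda^+,K^n)^+=0$. Let $U\in\mod\Lambda^\op$. Each element of $\Ext^n(U,\Lambda)$ is the pullback of the canonical class in $\Ext^n(K^n,\Lambda)$ along a map $U\to K^n$. It is therefore killed by
$$
\Ext^n(U,\Lambda)\to\Ext^n(U,\Lambda^{++})\cong\Ext^n(U,\Lambda)^{++}.
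$$
This map is the canonical injection, so $\Ext^n(U,\Lambda)=0$.
\end{proof}

(4) $\Rightarrow$ (3): Let $0\to\Lambda\to I^0\to\cdots\to I^d\to0$ be a resolution as in (4). Allowing zero terms, we may assume $d\ge n$. By \eqref{ce}, all injective right modules have flat dimension at most $d$. If an arbitrary left module $Z$ has finite flat dimension $r$, then $\Tor_r(-,Z)$ is left exact and nonzero, hence nonzero on some injective module. So $r\le d$.

Let $\F$ consist of those $M\in\mod\Lambda$ with $\Tor_{>0}(M,Z)=0$ for all such $Z$. It is closed under extensions and summands, and contains $\syz^d(\mod\Lambda)$. Let $M\in\F$. The kernels in the resolution have finite flat dimension, so the resolution stays exact after applying $M\otimes-$. Since $M\otimes I^i\cong\Hom(M^*,I^i)$, this says that $M$ is reflexive and $\Ext^{>0}(M^*,\Lambda)=0$. Thus $M$ is $\infty$-torsionfree. In particular $\F=\syz^d(\mod\Lambda)$, and Theorem \ref{tor} gives $\F=\T_d(\Lambda)$. Therefore
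$$
\T_n(\Lambda)=\T_d(\Lambda)=\syz^d(\mod\Lambda)\subseteq\syz^n(\mod\Lambda)\subseteq\T_n(\Lambda).
$$

This proves the equivalence of (1)--(4). The two consequences stated after them are Claims \ref{c3} and \ref{c1}. By \eqref{ce}, an Iwanaga--Gorenstein ring satisfies (4).

Finally, let $\Lambda$ be a noether algebra over $R$ satisfying (2). By Claim \ref{c2}, every subquotient of $\Ext^j_\Lambda(M,\Lambda)$ with $j\ge n$ has infinite grade. Suppose that $\Ext^n_\Lambda(M,\Lambda)\ne0$ for some $M\in\mod\Lambda$, and let $S$ be a simple quotient of this module. It is annihilated by a maximal ideal $\m$ of $R$. Put $\widehat\Lambda=\Lambda\otimes_R\widehat{R_\m}$. On either side, the simple $\widehat\Lambda$-modules are the simple $\Lambda$-modules $Y$ annihilated by $\m$, and flat base change identifies $\Ext^i(Y,\widehat\Lambda)$ over $\widehat\Lambda$ with $\Ext^i(Y,\Lambda)$ over $\Lambda$. The left selfinjective dimension of $\widehat\Lambda$ is finite, since over a noether algebra the injective dimension of a finitely generated module is tested on simple modules. Thus Lemma \ref{count} applies to $\widehat\Lambda$ and shows that $S$ has finite grade. This contradiction proves $\id_\Lambda\Lambda<n$.
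\end{proof}

Neither hypothesis for the Iwanaga--Gorenstein conclusion can be dropped.

\begin{ex}
(1) Let $R$ be a non-Gorenstein Cohen--Macaulay local ring of dimension $n$ with an isolated singularity. Then $\findim R=n$, and $\syz^n(\mod R)=\s_n(R)$ is extension closed by \cite[Theorem 3.8]{EG}.

(2) Shaul \cite{Sh} constructs a two-sided noetherian ring $\Lambda$ with $\id_{\Lambda^\op}\Lambda=1$ and $\id_\Lambda\Lambda=\infty$ that satisfies the Auslander condition, that is, $\fd I^i\le i$ for all $i$. Here $\findim\Lambda^\op\le1$, and conditions (1)--(4) of Theorem \ref{main} hold for every $n\ge2$.
\end{ex}

We now pass to localizations. The zero module has depth $\infty$.

\begin{thm}[\,=\,Theorem \ref{C}]\label{local}
Let $\Lambda$ be a noether algebra over $R$. If $\syz^n(\mod\Lambda)$ is extension closed, then $\Lambda_\p$ is Iwanaga--Gorenstein whenever $\findim\Lambda_\p^\op<n$. If $\findim\Lambda_\p^\op<n$ whenever $\depth_{R_\p}\Lambda_\p<n$, then the following are equivalent.
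\begin{enumerate}[\rm(1)]
\item $\syz^n(\mod\Lambda)$ is extension closed.
\item $\syz^n(\mod\Lambda)=\T_n(\Lambda)$.
\item $\Lambda_\p$ is Iwanaga--Gorenstein whenever $\depth_{R_\p}\Lambda_\p<n$.
\end{enumerate}
\end{thm}

\begin{proof}
The first assertion follows from Lemma \ref{basic} and Theorem \ref{main}, and it gives (1) $\Rightarrow$ (3). The implication (2) $\Rightarrow$ (1) is clear.

Assume (3). Let $\E$ be the closure of $\syz^n(\mod\Lambda)$ under extensions and summands, and let $M\in\E$. For every $\p$ we have $M_\p\in\T_n(\Lambda_\p)$ and $\depth M_\p\ge\min\{n,\depth\Lambda_\p\}$. If $\depth\Lambda_\p<n$, then $M_\p$ is $\infty$-torsionfree by Theorem \ref{main}.

A standard depth count (compare \cite[Section 3]{O}) now shows that $M$ is $n$-torsionfree. Otherwise, take the least $i\ge1$ with $N=\Ext^i(\tr M,\Lambda)\ne0$, so that $i\le n$. Let $\p$ be an associated prime of the $R$-module $N$. By the above, $\depth\Lambda_\p\ge n$, and hence $\depth M_\p\ge n$. Dualizing a projective resolution $P_\bullet$ of $\tr M$ gives an exact sequence
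$$
0\to M\to P_2^*\to\cdots\to P_i^*\to Z\to0
$$
with $N\subseteq Z$; for $i=1$ we take $Z=M$. The depth lemma gives $\depth Z_\p\ge n-i+1>0$, contrary to the choice of $\p$.

Thus $\E=\syz^n(\mod\Lambda)$, and (2) follows from Theorem \ref{tor}.
\end{proof}

\begin{cor}\label{comm}
For any commutative noetherian ring $R$, the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $\syz^n(\mod R)$ is extension closed.
\item $\syz^n(\mod R)=\s_n(R)$.
\item $R$ satisfies $(\s_n)$, and $R_\p$ is Gorenstein whenever $\height\p<n$.
\end{enumerate}
\end{cor}

\begin{proof}
The implication (3) $\Rightarrow$ (2) is \cite[Theorem 3.8]{EG}, and (2) $\Rightarrow$ (1) follows from the depth lemma. Assume (1). As $\findim R_\p=\depth R_\p$, Theorem \ref{local} shows that $R_\p$ is Gorenstein, and so $\depth R_\p=\height\p$, whenever $\depth R_\p<n$. This implies (3).
\end{proof}

\section{Undecidability of extension closedness}

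In this section $k$ is a field, vector spaces and modules are finite dimensional, and $\otimes$ is taken over $k$. We fix a finite presentation of a group $G$ with generators $\gamma_1,\dots,\gamma_r$. Our construction has three steps. We translate the existence of finite quotients of $G$ into linear matrix equations, express these equations by kernels of maps between injective modules, and realize the kernels as syzygies.

Let $A$ be obtained from $kG$ by adjoining noncommuting generators $\varepsilon,\eta_1,\dots,\eta_r$ subject to
$$
\textstyle\varepsilon^2=\varepsilon=\sum_i(\gamma_i-1)\eta_i.
$$
Introducing further generators for subwords of the relations, we present $A$ by generators $a_1=\varepsilon,a_2,\dots,a_m$ and finitely many relations of the form $\sum_{i,j=0}^mc_{ij}a_ia_j=0$. Here $a_0=1$, the $c_{ij}$ are integers, and one of the relations is $a_1a_1-a_1a_0=0$.

\begin{dfn}
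Let $x=(x_0,\dots,x_m)$ be a tuple of linear maps $M\to M'$. Consider the following equations in linear maps $g_0,\dots,g_m:M'\to M$, where $1\le l\le m$ and $(c_{ij})$ runs through the relations of $A$:
\begin{equation}\label{g}
\textstyle g_lx_0=g_0x_l,\qquad\sum_{i,j}c_{ij}g_ix_j=0,\qquad x_0g_l=x_lg_0.
\end{equation}
Write the equations of the first two kinds as $\sum_{l=0}^mg_lu_{\alpha l}(x)=0$, and those of the third kind as $\sum_{l=0}^mv_{\beta l}(x)g_l=0$. Here $\alpha$ and $\beta$ index the equations, and $u_{\alpha l},v_{\beta l}$ are linear forms. Put $w_0(x)=x_1$ and $w_l(x)=0$ for $l>0$. We call $x$ {\em solvable} if there are $p_\alpha\in\End_k(M)$ and $q_\beta\in\End_k(M')$ with
\begin{equation}\label{pq}
\textstyle w_l(x)+\sum_\alpha u_{\alpha l}(x)p_\alpha+\sum_\beta q_\beta v_{\beta l}(x)=0\qquad(0\le l\le m).
\end{equation}
\end{dfn}

The linear functional $g\mapsto\trace(g_0x_1)$ vanishes on all solutions of \eqref{g} if and only if it is a linear combination of the entries of those equations. Since the trace pairing is nondegenerate, this says:
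\begin{equation}\label{dual}
\text{$x$ is solvable}\iff\trace(g_0x_1)=0\text{ for every solution $g$ of \eqref{g}}.
\end{equation}
The combination of trace duality with Fitting's lemma below is modelled on Crawley-Boevey's lifting theorem for representations of quivers \cite[Section 3]{CB}.

\begin{lem}\label{solv}
\begin{enumerate}[\rm(1)]
\item If $G$ has no nontrivial finite quotient, then every tuple $x$ is solvable.
\item Otherwise there is an $A$-module $V$ such that the tuple $a=(a_0,\dots,a_m)$ of maps $V\to V$ is not solvable.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Finitely generated linear groups are residually finite \cite{Ma}. So $G$ acts trivially on every finite dimensional $A$-module, and $a_1$ acts as zero on it. Let $g$ solve \eqref{g}, and put $b_i=g_0x_i=g_ix_0\in\End_k(M)$. Then
$$
b_ib_j=g_i(x_0g_j)x_0=g_ix_jb_0.
$$
Hence $b_0b_j=b_jb_0$, and $\sum c_{ij}b_ib_j=0$ for each relation of $A$. The Fitting decomposition of $M$ for $b_0$ is thus preserved by all $b_j$. On the part where $b_0$ is invertible, the maps $b_0^{-1}b_j$ define an $A$-module, so $b_1=0$ there. On the part where $b_0$ is nilpotent, so is $b_1$, because $b_1^2=b_1b_0$. Therefore $\trace(b_1)=0$, and \eqref{dual} applies.

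(2) Let $V$ be the regular representation of a nontrivial finite quotient. Choose $i$ and $v\in V$ with $(\gamma_i-1)v\ne0$, and a linear functional $\lambda$ with $\lambda((\gamma_i-1)v)=1$. Let $\eta_i$ act as $\lambda(-)v$ and the other $\eta_j$ as zero. Then $\varepsilon=(\gamma_i-1)\eta_i$ is an idempotent of rank one, so $V$ is a left $A$-module. For $x=a$ the tuple $g=a$ solves \eqref{g}, and $\trace(g_0x_1)=1$.
\end{proof}

For the second step, let $\Delta$ be the quiver $3\to2\to1\to0$ with $m+1$ additional arrows from $2$ to $0$. Let $H$ be either of the following algebras.
\begin{enumerate}[(i)]
\item The path algebra of $\Delta$.
\item The algebra obtained by adding to $\Delta$ a vertex $4$ with one arrow from $4$ to each of the five vertices, and setting all paths of length two starting at $4$ equal to zero.
\end{enumerate}
We identify right $H$-modules with representations. Let $P_j$ and $I_j$ be the projective cover and injective hull of the simple module at $j$. The space $\Hom(I_j,I_i)$ has a basis indexed by the nonzero paths from $i$ to $j$; in particular it is zero for $i<j$. The arrows of $\Delta$ give maps
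$$
\mu:I_0\to I_1,\qquad\nu:I_1\to I_2,\qquad\xi_0,\dots,\xi_m:I_0\to I_2,
$$
and $\xi_0,\dots,\xi_m,\nu\mu$ is a basis of $\Hom(I_0,I_2)$.

Taking a minimal injective copresentation, we can write any $H$-module as the kernel of a map
$$
\textstyle\phi=\sum_\pi\phi_\pi\otimes\pi:\ \bigoplus_jX_j\otimes I_j\to\bigoplus_jX'_j\otimes I_j.
$$
Here $X_j,X_j'$ are vector spaces, the $\phi_\pi$ are linear maps, and $\pi$ runs through the basis maps indexed by paths of positive length. For any map $\phi$ of this form, put $M=X_0$, $M'=X_2'$ and $x_i=\phi_{\xi_i}:M\to M'$. We call $x$ the {\em tuple of $\phi$}.

\begin{dfn}
A {\em datum} $Y$ consists of a map $\phi$ as above, vector spaces $U,U'$, and arbitrary linear maps $d,p_\alpha:M\to U$ and $d',q_\beta:U'\to M'$. We attach to it a homomorphism $\Phi_Y$ of injective $H$-modules. Its domain consists of the families $(z,y_\alpha,y_{\beta l},y'_\beta)$ with
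$$
\textstyle z\in\bigoplus_jX_j\otimes I_j,\qquad y_\alpha\in M\otimes I_1,\qquad y_{\beta l},\,y'_\beta\in U'\otimes I_1.
$$
Write $z_0$ for the component of $z$ in $M\otimes I_0$. The image of such a family has the components
\begin{align*}
&(\mathrm A)&&\textstyle\phi(z)+\sum_\beta(q_\beta\otimes\nu)y'_\beta&&\textstyle\in\bigoplus_jX'_j\otimes I_j,\\
&(\mathrm B_\alpha)&&(d\otimes1)y_\alpha-(p_\alpha\otimes\mu)z_0&&\in U\otimes I_1,\\
&(\mathrm C_{\beta l})&&(d'\otimes1)y_{\beta l}-(v_{\beta l}(x)\otimes\mu)z_0&&\in M'\otimes I_1,\\
&(\mathrm D_\beta)&&(d'\otimes1)y'_\beta&&\in M'\otimes I_1,\\
&(\mathrm E_l)&&\textstyle(w_l(x)\otimes\nu\mu)z_0+\sum_\alpha(u_{\alpha l}(x)\otimes\nu)y_\alpha+\sum_\beta(q_\beta\otimes\nu)y_{\beta l}&&\in M'\otimes I_2.
\end{align*}
We call an $H$-module $K$ {\em admissible} if there is an exact sequence $0\to\Ker\Phi_Y\to K\to P$ with $Y$ a datum and $P$ a projective $H$-module.
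\end{dfn}

\begin{lem}\label{ker}
\begin{enumerate}[\rm(1)]
\item If the tuple of $\phi$ is solvable, then $\Ker\phi\cong\Ker\Phi_Y$ for some datum $Y$.
\item Every simple $H$-module is isomorphic to some $\Ker\Phi_Y$.
\item If $G$ has a nontrivial finite quotient, then some $H$-module is not a direct summand of any admissible module.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $U=M$, $U'=M'$, $d=1$, $d'=1$, and a solution $p_\alpha,q_\beta$ of \eqref{pq}. The components (B), (C), (D) vanish exactly when $y_\alpha=(p_\alpha\otimes\mu)z_0$, $y_{\beta l}=(v_{\beta l}(x)\otimes\mu)z_0$ and $y'_\beta=0$. Then (E) vanishes by \eqref{pq}, and (A) becomes $\phi(z)$.

(2) Let $\phi$ be the minimal injective copresentation of the simple module at $j$. If $j\ne0$, then $M=0$ and the tuple is solvable. If $j=0$, then the $x_i$ are the coordinate inclusions $k\to k^{m+1}$. The equation $x_0g_1=x_1g_0$ then forces $g_0=0$, so the tuple is solvable by \eqref{dual}. Now apply (1).

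(3) Take $V$ as in Lemma \ref{solv}(2), and put
$$
\textstyle\sigma=\sum_ia_i\otimes\xi_i:V\otimes I_0\to V\otimes I_2,\qquad N=\Ker\sigma.
$$
The three arrows $3\to2\to1\to0$ act surjectively on $N$. Indeed, the first and the last act bijectively on both $I_0$ and $I_2$. For the middle one, note that $I_0$ at the vertex $2$ is dual to the space of paths from $2$ to $0$. The basis vector dual to the path of length two is killed by every $\xi_i$, and maps to a generator of $I_0$ at the vertex $1$.

It follows that every map $N\to P_j$ vanishes at the vertices $0,1,2$. For $j\le2$ this holds because $P_j$ is zero at $3$, and for $j=4$ because the arrow $3\to2$ acts as zero on $P_4$. A map $N\to P_3$ that is nonzero at $3$ would be surjective, which is impossible since $1\to0$ does not act surjectively on $P_3$.

Suppose that $N$ is a summand of $K$, where $0\to\Ker\Phi_Y\to K\to P$ is exact and $P$ is projective. Restrict all modules to the full subquiver on $0,1,2$, keeping the notation. This exact functor kills $I_j$ for $j\ge3$. It takes $I_0,I_1,I_2$ to the indecomposable injectives of the subquiver, with the same Hom spaces. By the previous paragraph the split injection $N\to K$ now lands in $\Ker\Phi_Y$, so $N$ is a summand of $\Ker\Phi_Y$.

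Extend the inclusion and the retraction to maps $\iota,\rho$ between the domains of $\sigma$ and $\Phi_Y$, and maps $\iota',\rho'$ between their codomains, so that
$$
\Phi_Y\iota=\iota'\sigma,\qquad\rho'\Phi_Y=\sigma\rho.
$$
The map $\rho\iota-1$ factors through $\sigma$, and $\Hom(I_2,I_0)=0$. Hence $\rho\iota=1$. We name some components of these maps.
\begin{itemize}
\item The components of $\iota$ in the coordinates $z_0$, $y_\alpha$, $y_{\beta l}$ are $\iota_M\otimes1$, $\iota_\alpha\otimes\mu$, $\iota_{\beta l}\otimes\mu$.
\item The map $\rho$ is $\rho_M\otimes1$ on $M\otimes I_0$; it vanishes on the other summands.
\item The components of $\iota'$ and $\rho'$ at the summand $M'\otimes I_2$ of (A) are $\iota_{M'}\otimes1$ and $\rho_{M'}\otimes1$.
\item The component of $\rho'$ at $(\mathrm D_\beta)$ is $\rho_\beta\otimes\nu$.
\end{itemize}
Then $\rho_M\iota_M=1$. In $\Phi_Y\iota=\iota'\sigma$, compare the coefficients of $\xi_i$ in (A), of $\mu$ in $(\mathrm C_{\beta l})$, and of $\nu\mu$ in $(\mathrm E_l)$. Since $\phi$ involves no identity map of any $I_j$, we get
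\begin{gather}
x_i\iota_M=\iota_{M'}a_i,\qquad d'\iota_{\beta l}=v_{\beta l}(x)\iota_M,\label{e1}\\
\textstyle w_l(x)\iota_M+\sum_\alpha u_{\alpha l}(x)\iota_\alpha+\sum_\beta q_\beta\iota_{\beta l}=0.\label{e2}
\end{gather}
In $\rho'\Phi_Y=\sigma\rho$, compare the coefficients of $\xi_i$ on the coordinate $z_0$, and of $\nu$ on the coordinate $y'_\beta$. We get
\begin{equation}\label{e3}
\rho_{M'}x_i=a_i\rho_M,\qquad\rho_{M'}q_\beta+\rho_\beta d'=0.
\end{equation}
By \eqref{e1} and \eqref{e3},
$$
\rho_{M'}q_\beta\iota_{\beta l}=-\rho_\beta v_{\beta l}(x)\iota_M=-\rho_\beta\iota_{M'}v_{\beta l}(a).
$$
Composing \eqref{e2} with $\rho_{M'}$ therefore gives
$$
\textstyle w_l(a)+\sum_\alpha u_{\alpha l}(a)(\rho_M\iota_\alpha)+\sum_\beta(-\rho_\beta\iota_{M'})v_{\beta l}(a)=0\qquad(0\le l\le m).
$$
So $a$ is solvable, contrary to the choice of $V$.
\end{proof}

In the third step we use algebras $\Lambda$ with an idempotent $f$ such that $f\Lambda=f\Lambda f=H$. For such an algebra, $\mod H$ is the subcategory of $\Lambda$-modules $K$ with $K=Kf$. It is extension closed, and projective $H$-modules are projective over $\Lambda$. Hence
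\stepcounter{thm}
\begin{equation}\label{corner}
\Ext^i_\Lambda(K,Z)\cong\Ext^i_H(K,Zf)\qquad(K\in\mod H,\ Z\in\mod\Lambda).
\end{equation}

\begin{lem}\label{real}
For each $n\ge2$ one can construct a basic finite dimensional algebra $\Lambda$ and an idempotent $f$ with $f\Lambda=f\Lambda f=H$, such that:
\begin{enumerate}[\rm(1)]
\item the $H$-module $(1-f)\Lambda f$ is injective;
\item $\Ker\Phi_Y\in\syz^n(\mod\Lambda)$ for every datum $Y$;
\item every object of $\syz^n(\mod\Lambda)$ has the form $Q\oplus K$, with $Q\in\add(1-f)\Lambda$ and $K$ an admissible $H$-module.
\end{enumerate}
\end{lem}

\begin{proof}
First let $n=2$. The data are the representations of a finite bipartite quiver $\Theta$. Its sources $s$ correspond to the spaces $X_j$ and $U'$, and its sinks $t$ to the spaces $X'_j$ and $U$. Each entry of $\Phi_Y$ is linear in the maps of the datum. So there are injective $H$-modules $J_v$ for the vertices $v$, and homomorphisms $J_b:J_s\to J_t$ for the arrows $b:s\to t$, independent of $Y$, with
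$$
\textstyle\Phi_Y=\sum_bY_b\otimes J_b:\ \bigoplus_sY_s\otimes J_s\to\bigoplus_tY_t\otimes J_t.
$$
Enlarge $\Theta$ by a sink $\infty$ with $J_\infty=0$ and an arrow from each source to $\infty$. This does not change the family of maps $\Phi_Y$. Call a representation $Y$ {\em reduced} if the map $Y_s\to\bigoplus_{b:s\to t}Y_t$ is injective for every source $s$. Any $Y$ can be made reduced by changing it at $\infty$.

Let $\Gamma$ be the path algebra of $\Theta$, written so that the arrows $s\to t$ form a basis of $e_t\Gamma e_s$. Then $J=\bigoplus_vJ_v$ is a $\Gamma$-$H$-bimodule. Put
$$
\Lambda=\begin{pmatrix}\Gamma&J\\0&H\end{pmatrix},\qquad f=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad Q_v=e_v\Lambda.
$$
We have $Q_vf=J_v$, which proves (1). A homomorphism $\bigoplus_sY_s\otimes Q_s\to\bigoplus_tY_t\otimes Q_t$ is the same as a representation $Y$ of $\Theta$. On the submodules obtained by multiplying with $f$ it is $\Phi_Y$. The induced map on the quotients is injective exactly when $Y$ is reduced. In that case the kernel of the homomorphism is $\Ker\Phi_Y$, which proves (2).

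A second syzygy is the kernel of a radical map $\psi$ between projective modules. Write its domain as $Q\oplus Q'\oplus P$, where $Q$ is a sum of modules $Q_t$, $Q'$ is a sum of modules $Q_s$, and $P\in\proj H$. Radical maps from $Q_t$ to projective modules vanish, and those from $Q_s$ have nonzero components only in the modules $Q_t$. So $\psi(Q)=0$, and $\psi|_{Q'}$ is given by a representation $Y$. The kernels of the maps $Y_s\to\bigoplus_bY_t$ define a summand of $Q'$ killed by $\psi$. Moving it into $Q$, we may assume that $Y$ is reduced.

Now $\Ker\psi=Q\oplus K$ with $K=\Ker(\psi|_{Q'\oplus P})$. Since $Y$ is reduced and $\psi(P)=\psi(P)f$, we have $K\subseteq Q'f\oplus P$, so $K$ is an $H$-module. The projection $K\to P$ has kernel $\Ker\Phi_Y$. This proves (3).

Suppose that $\Lambda$ has been constructed for $n$. Put $D=\Hom_k(-,k)$ and form the one-point extension
$$
\Lambda'=\begin{pmatrix}k&D\Lambda\\0&\Lambda\end{pmatrix}.
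$$
Its indecomposable projective modules are those of $\Lambda$ and one more, $Q_{\mathrm{new}}$, whose radical is $D\Lambda$. The $H$-module $Q_{\mathrm{new}}f=D(f\Lambda)=DH$ is injective. The kernel of a projective cover over $\Lambda'$ is always a $\Lambda$-module, and every $\Lambda$-module embeds in a sum of copies of $Q_{\mathrm{new}}$. Hence $\syz^{n+1}(\mod\Lambda')$ consists of the modules $Q_{\mathrm{new}}^{\oplus i}\oplus X$ with $i\ge0$ and $X\in\syz^n(\mod\Lambda)$. So $\Lambda'$ has the required properties for $n+1$.
\end{proof}

\begin{thm}\label{group}
Let $n\ge2$, and let $\Lambda$ be the algebra of Lemma {\rm\ref{real}}. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item $\syz^n(\mod\Lambda)$ is extension closed.
\item $\add\syz^n(\mod\Lambda)$ is extension closed.
\item $G$ has no nontrivial finite quotient.
\end{enumerate}
Moreover, $\gldim\Lambda\le n+1$ for the choice {\rm(i)} of $H$, and $\findim\Lambda^\op\le n$ for the choice {\rm(ii)}.
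\end{thm}

\begin{proof}
The implication (1) $\Rightarrow$ (2) is Lemma \ref{basic}(2).

(2) $\Rightarrow$ (3): By Lemmas \ref{ker}(2) and \ref{real}(2), the category $\add\syz^n(\mod\Lambda)$ contains the simple $H$-modules. So it contains every $H$-module $N$. By Lemma \ref{real}(3), $N$ is a summand of some $Q\oplus K$ with $Q\in\add(1-f)\Lambda$ and $K$ admissible. No indecomposable summand of $Q$ is an $H$-module, so $N$ is a summand of $K$ by the Krull--Schmidt theorem. Lemma \ref{ker}(3) now gives (3).

(3) $\Rightarrow$ (1): By Lemmas \ref{solv}(1) and \ref{ker}(1), every $H$-module has the form $\Ker\Phi_Y$. Lemma \ref{real} yields
$$
\syz^n(\mod\Lambda)=\{Q\oplus K\mid Q\in\add(1-f)\Lambda,\ K\in\mod H\}.
$$
For such $Q$ and $K$ we have $\Ext^1_\Lambda(K,Q)=0$ by \eqref{corner} and Lemma \ref{real}(1). An extension of two objects of this category is thus the direct sum of a split sequence and an extension of $H$-modules. This proves (1).

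In case (i) the algebra $H$ is hereditary, so all $n$th syzygies have projective dimension at most one by Lemma \ref{real}(3).

In case (ii) every simple $H$-module embeds in $P_4$. If an $H$-module $L$ had finite injective dimension $i>0$, then $\Ext^i_H(P_4,L)=0$ would surject onto $\Ext^i_H(S,L)$ for each simple $S$, which is impossible. Now let $Z$ be a right $\Lambda$-module of finite injective dimension. By \eqref{corner}, $Zf$ has finite injective dimension over $H$, so it is injective. Then \eqref{corner} and Lemma \ref{real}(3) show that $\Ext^1_\Lambda(-,Z)$ vanishes on $n$th syzygies, that is, $\id Z\le n$. By $k$-duality, $\findim\Lambda^\op\le n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
The construction above computes integer structure constants for $\Lambda$ from the presentation of $G$. By a theorem of Bridson and Wilton \cite[Theorem A]{BW}, no algorithm determines whether a finitely presented group has a proper subgroup of finite index, or equivalently a nontrivial finite quotient. Apply Theorem \ref{group} with each of the two choices of $H$.
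\end{proof}

\begin{rem}\label{opt}
None of the bounds in Theorem \ref{D} can be lowered. For $n=1$, extension closedness means that the injective hull of the left module $\Lambda$ has projective dimension at most one \cite[Theorem 0.1]{AR}. If $\findim\Lambda^\op<n$, then by Theorem \ref{main} it means that both selfinjective dimensions are less than $n$. These conditions can be checked by a finite computation. If $\gldim\Lambda\le n$, then $\syz^n(\mod\Lambda)=\proj\Lambda$ is always extension closed.
\end{rem}

\begin{thebibliography}{99}
\bibitem{AB}
M. Auslander and M. Bridger, {\em Stable module theory}, Mem. Amer. Math. Soc. {\bf 94} (1969).
\bibitem{AR94}
M. Auslander and I. Reiten, $k$-Gorenstein algebras and syzygy modules, {\em J. Pure Appl. Algebra} {\bf 92} (1994), 1--27.
\bibitem{AR}
M. Auslander and I. Reiten, Syzygy modules for Noetherian rings, {\em J. Algebra} {\bf 183} (1996), 167--185.
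\bibitem{BW}
M. R. Bridson and H. Wilton, The triviality problem for profinite completions, {\em Invent. Math.} {\bf 202} (2015), 839--874.
\bibitem{CE}
H. Cartan and S. Eilenberg, {\em Homological algebra}, Princeton University Press, 1956.
\bibitem{CB}
W. Crawley-Boevey, Geometry of the moment map for representations of quivers, {\em Compositio Math.} {\bf 126} (2001), 257--293.
\bibitem{DT}
S. Dey and R. Takahashi, On the subcategories of $n$-torsionfree modules and related modules, arXiv:2101.04465.
\bibitem{EG}
E. G. Evans and P. Griffith, {\em Syzygies}, London Math. Soc. Lecture Note Ser. {\bf 106}, Cambridge University Press, 1985.
\bibitem{GT}
S. Goto and R. Takahashi, Extension closedness of syzygies and local Gorensteinness of commutative rings, arXiv:1502.06653.
\bibitem{Ma}
A. I. Mal'cev, On isomorphic matrix representations of infinite groups, {\em Mat. Sbornik} {\bf 8 (50)} (1940), 405--422.
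\bibitem{MTT}
H. Matsui, R. Takahashi and Y. Tsuchiya, When are $n$-syzygy modules $n$-torsionfree?, arXiv:1604.03684.
\bibitem{O}
Y. Otake, Auslander-type grade conditions and subcategories related to syzygy modules, arXiv:2611.00913.
\bibitem{Sh}
L. Shaul, Gorenstein symmetry can fail for noetherian rings, arXiv:2611.32871.
\bibitem{Shen}
D. Shen, Self-injective dimensions and Iyama grade dualities over Noether algebras, arXiv:2608.15974.
\end{thebibliography}
\end{document}
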